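\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Bl}{B\ell}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sign}{sign}

\title[Primary decomposition via Donaldson's theorem]{Primary decomposition for topologically slice knots via Donaldson's theorem}
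\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cha showed that the smooth concordance group of topologically slice knots, modulo knots with trivial Alexander polynomial, has a subgroup which splits into infinitely many primary parts of infinite rank. We give a short proof that uses neither Heegaard Floer homology nor $L^2$-signatures. The obstruction is Donaldson's theorem, applied to a finite cover of a closed definite $4$-manifold. Adding one $L^2$-signature inequality, we also recover Cha's theorem for the graded groups of the bipolar filtration.
\end{abstract}

\maketitle

\section{Introduction and main results}

Levine's computation of the high dimensional knot concordance groups rests on a splitting along the irreducible factors of the Alexander polynomial~\cite{Lev}. Let $\cT$ be the smooth concordance group of topologically slice knots, and let $\Delta$ be the subgroup represented by knots with trivial Alexander polynomial. Hedden, Livingston and Ruberman proved that $\cT/\Delta$ has infinite rank~\cite{HLR}. Cha asked whether it splits in Levine's manner, and found a large subgroup that does~\cite{Cha}.

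Cha's proof builds on \cite{CHH,CK}. It combines amenable $L^2$-signatures over a localized commutator series with estimates for the $d$-invariants of infinitely many branched covers, obtained by Kirby calculus and N\'emethi's algorithm. Kim, Kim and Kim gave a variant at the first level of the bipolar filtration, which also uses both $L^2$-signatures and $d$-invariants~\cite{KKK}. In this paper we prove Cha's theorems by a shorter argument, with a different choice of knots.

\subsection{Primary decomposition for topologically slice knots}

For $f\in\Q[t^{\pm1}]$ put $f^*(t)=f(t^{-1})$, and write $\doteq$ for equality up to a unit. Let $\lambda$ be irreducible and let $\cS$ be a subgroup of $\cT$. Denote by $\cS_\lambda$ the subgroup of classes in $\cS$ having a representative $K$ with $\Delta_K\doteq(\lambda\lambda^*)^k$ for some $k\ge0$. Denote by $\cS^\lambda$ the subgroup of classes in $\cS$ having a representative with $\Delta_K$ coprime to~$\lambda$. Put
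\[
\Lambda=\{(m+1)t-m \mid m=1,2,3,\dots\}.
\]

\begin{theoremalpha}[{\cite[Theorem A]{Cha}}]\label{A}
There is a subgroup $\cS$ with $\Delta\subset\cS\subset\cT$ such that the inclusions and the quotient maps induce isomorphisms
\[
\bigoplus_{\lambda\in\Lambda}\cS_\lambda/\Delta\xrightarrow{\ \cong\ }\cS/\Delta\xrightarrow{\ \cong\ }\bigoplus_{\lambda\in\Lambda}\cS/\cS^\lambda ,
\]
and for each $\lambda\in\Lambda$ the composite $\cS_\lambda/\Delta\to\cS/\cS^\lambda$ is an isomorphism between groups isomorphic to $\Z^\infty$.
\end{theoremalpha}

As in \cite{Cha}, this is a formal consequence of an independence statement.

\begin{theoremalpha}[{\cite[Theorem B]{Cha}}]\label{B}
For each $\lambda\in\Lambda$ there are topologically slice knots $K_{\lambda,i}$ $(i\ge1)$, with Alexander polynomials powers of $\lambda\lambda^*$, no nontrivial linear combination of which is smoothly concordant to a knot with Alexander polynomial coprime to~$\lambda$.
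\end{theoremalpha}

\begin{proof}[Proof that Theorem~\ref{B} implies Theorem~\ref{A}]
Let $F_\lambda\subset\cT/\Delta$ be generated by the $K_{\lambda,i}$, and let $\cS$ be the preimage of $\sum_\lambda F_\lambda$. Then $F_\lambda\subset\cS_\lambda/\Delta$. For $\mu\ne\lambda$ in $\Lambda$ we have $\cS_\lambda\subset\cS^\mu$, so the map $\cS/\Delta\to\cS/\cS^\mu$ kills $F_\lambda$. By Theorem~\ref{B}, it is injective on $F_\mu$ and $F_\mu\cong\Z^\infty$. Hence $\cS/\Delta=\bigoplus F_\mu$, and $F_\mu\to\cS/\cS^\mu$ is an isomorphism. An element of $\cS_\lambda/\Delta$ has no component in $F_\mu$ for $\mu\ne\lambda$, so $\cS_\lambda/\Delta=F_\lambda$.
\end{proof}

\subsection{Primary decomposition for the bipolar filtration}

Let $\cT_n\subset\cT$ be the subgroup of $n$-bipolar knots of Cochran, Harvey and Horn~\cite{CHH} (see Definition~\ref{def:filling}), and let $\gr_n(\cT)=\cT_n/\cT_{n+1}$. Define $\gr_n(\Delta)$, and $\cS_\lambda$ and $\cS^\lambda$ for $\cS\subset\gr_n(\cT)$, by imposing the conditions above on $n$-bipolar topologically slice representatives.

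\begin{theoremalpha}\label{C}
For each $n\ge1$, Theorem~\ref{A} holds with $\gr_n(\cT)$ and $\gr_n(\Delta)$ in place of $\cT$ and~$\Delta$.
\end{theoremalpha}

By the same formal argument, this follows from the next statement.

\begin{theoremalpha}\label{D}
For each $n\ge1$ and $\lambda\in\Lambda$ there are infinitely many topologically slice $n$-bipolar knots, with Alexander polynomials powers of $\lambda\lambda^*$, which are linearly independent in $\gr_n(\cT)/\gr_n(\cT)^\lambda$.
\end{theoremalpha}

For $n\ge2$ these are \cite[Theorems C and D]{Cha}. The case $n=1$ with $m$ odd is due to Kim, Kim and Kim~\cite{KKK}. Our proof treats all $n$ and $m$ alike. The examples in \cite{Cha,KKK} have genus one, whereas our $i$th knot has Alexander polynomial $(\lambda\lambda^*)^i$, as the statements allow.

Our knots for Theorem~\ref{B} turn out to be $n$-bipolar for every $n$. Thus $\bigcap_n\cT_n$ has infinite rank. Whether this group is nontrivial is asked in \cite[Section~1]{CK}, and we know of no earlier answer.

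\subsubsection*{Ingredients of the proof}
We glue a slice disk exterior to a definite $4$-manifold and obtain a closed definite manifold with $b_1=1$. A finite cover of it is again definite if it also has $b_1=1$. If a certain curve survives in the Alexander module, we find such a cover containing the $+1$-trace of the sum of two trefoils, which Donaldson's theorem forbids. As a result, the Alexander module of our knot cannot shrink under concordance, and linear independence follows from the classification of $\Q[t^{\pm1}]$-modules.

Several ideas are borrowed. Tying knots into dual bands, and capping off unwanted summands by definite manifolds, come from \cite{CHH,CK,Cha}. Friedl, Hambleton, Melvin and Teichner applied Donaldson's theorem to cyclic covers of manifolds with fundamental group $\Z$~\cite{FHMT}. Its use with the $E_8$ plumbing to obstruct slicing is classical; see~\cite{CGo}. The finiteness step in Lemma~\ref{lem:group} is the argument of Casson and Gordon~\cite{CG}, and the lift of a Bing double in Lemma~\ref{lem:X} was used by Cha, Livingston and Ruberman~\cite{CLR}. Section~\ref{sec:L2} follows the method of \cite{COT,CT,CHL}. There the signs of the intersection forms let us dispense with the localization and the mod $p$ coefficients of~\cite{Cha}.

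Theorem~\ref{B} is proved in Sections~\ref{sec:first} and~\ref{sec:covers}. Section~\ref{sec:L2} is needed only for Theorem~\ref{D}.

\section{The first step of the proof}\label{sec:first}

Manifolds are smooth, compact and oriented. Write $E(K)$ and $M(K)$ for the exterior and the zero surgery of a knot $K$. For a space $Y$ with $H_1(Y)=\Z=\langle t\rangle$, let $\cA(Y)=H_1(Y;\Q[t^{\pm1}])$. The Alexander module $\cA(K)=\cA(M(K))=\cA(E(K))$ carries the nonsingular Blanchfield form $\Bl$. A submodule is \emph{isotropic} if $\Bl$ vanishes on it. Fix $\lambda=(m+1)t-m\in\Lambda$.

\subsection{Fillings}

\begin{definition}\label{def:filling}
A \emph{filling} of $K$ is a connected $4$-manifold $W$ with $\partial W=M(K)$ such that $H_1(M(K))\to H_1(W)$ is an isomorphism. It is \emph{positive} or \emph{negative} if its intersection form is positive or negative definite. Put
\[
P(W)=\ker\{\cA(K)\to\cA(W)\}.
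\]
Following \cite[Definition 5.1]{CHH}, $W$ is an \emph{$n$-positon} if a meridian normally generates $\pi_1(W)$, and $H_2(W)$ has a basis of disjoint closed connected surfaces of self-intersection $+1$ whose fundamental groups map into the derived subgroup $\pi_1(W)^{(n)}$. An \emph{$n$-negaton} is defined in the same way with $-1$. A knot having both is \emph{$n$-bipolar}.
\end{definition}

We use the following standard facts. The homological assertions in (F2) and (F3) are Mayer--Vietoris calculations.

\begin{enumerate}[label=(F\arabic*)]
\item A slice disk exterior $V$ is a filling that is both positive and negative, and $P(V)$ is isotropic. If $W$ is a positive filling of $K$, then $-W$ is a negative filling of $-K$. Concordant knots have homology cobordant zero surgeries, so having a positive (or negative) filling depends only on the concordance class.

\item Let $W$ and $W'$ be fillings of $K$ and $J$, and let $\eta\subset E(K)$ be unknotted in $S^3$. Identifying the surgery solid torus of $M(J)$ with a neighborhood of $\eta$ gives a filling $W\cup_\eta W'$ of the satellite knot $K(\eta,J)$, in which the meridian of $J$ is $\eta$. The intersection forms add.

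If $\eta$ has linking number zero with $K$, this operation changes none of $\cA(K)$, $\Bl$, $\cA(W)$ and $P(W)$. If $\eta$ is a meridian, we obtain a filling of $K\#J$ with kernel $P(W)\oplus P(W')$, which we call the \emph{sum} of $W$ and $W'$.

If $W$ is an $n$-positon, $W'$ is an $(n-k)$-positon and $\eta\in\pi_1(W)^{(k)}$, then $W\cup_\eta W'$ is an $n$-positon, because $\eta$ normally generates $\pi_1(W')$. The same holds for negatons; see \cite[Proposition 3.3]{CHH}.

\item Let $Y$ be a positive and $V$ a negative filling of $K$. Then $Z=Y\cup-V$ is closed and positive definite with $H_1(Z)=\Z$, and the kernel of $\cA(K)\to\cA(Z)$ is $P(Y)+P(V)$.
\end{enumerate}

\subsection{Construction of a family of knots}

For $i\ge1$, let $B$ be the $i\times i$ Jordan block with eigenvalue $m+1$. Take the standard genus $i$ Seifert surface of the unknot, made of a disk and untwisted bands with cores $a_1,\dots,a_i,b_1,\dots,b_i$. By passing $a$-bands through $b$-bands, change its Seifert matrix to
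\[
\Theta=\begin{pmatrix}0&B\\B^T-I&0\end{pmatrix}.
\]
The $a_j$ still form a trivial link with zero framings, and so do the $b_j$. Let $\alpha_j$ and $\beta_j$ be meridians of the bands with cores $a_j$ and $b_j$. Tie a knot $J$ into every $a$-band and a knot $J'$ into every $b$-band, by satellite operations along the $\alpha_j$ and $\beta_j$. Call the boundary of the resulting surface $R_i(J,J')$.

\begin{lemma}\label{lem:R}
Let $\fa$ and $\fb$ be the submodules of $\cA(R_i(J,J'))$ generated by the $\alpha_j$ and by the $\beta_j$.
\begin{enumerate}
\item We have $\cA(R_i(J,J'))=\fa\oplus\fb$, where $\fa\cong\Q[t^{\pm1}]/(\lambda^*)^i$ and $\fb\cong\Q[t^{\pm1}]/\lambda^i$.
\item For any filling $W$ of $J'$, the knot $R_i(J,J')$ has a filling with kernel $\fa$, obtained from a slice disk exterior by attaching a copy of $W$ along each $\beta_j$.
\item For any filling $W$ of $J$, it has a filling with kernel $\fb$, obtained from a slice disk exterior by attaching a copy of $W$ along each $\alpha_j$.
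\end{enumerate}
\end{lemma}

\begin{proof}
The presentation matrix $t\Theta-\Theta^T$ has two nonzero blocks. With the appropriate convention for $t$, the block $(t-1)B+I$ presents $\fb$ and the block $(t-1)B^T-tI$ presents $\fa$. They are bidiagonal, with diagonal entries $\lambda$ and $-t\lambda^*$ respectively, and with $t-1$ next to the diagonal. Each has a minor $(t-1)^{i-1}$ of size $i-1$, coprime to its determinant, so both modules are cyclic. This gives (1).

Let $U$ be the unknot. On the surface for $R_i(J,U)$ the $b_j$ form a trivial link with zero framings, so ambient surgery along them produces a slice disk. Their push-offs bound disks in its exterior $V$. These push-offs generate $\fa$, since $B$ is invertible over $\Q$. Thus $P(V)\supset\fa$. Equality holds because an isotropic submodule has at most half the dimension of the Alexander module. Now (2) follows from (F2). The proof of (3) is the same, since $B-I$ is invertible too.
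\end{proof}

For a connected sum of knots $R_i(J,J')$, we again write $\fa$ and $\fb$ for the direct sums of these submodules. They are the $\lambda^*$-primary and $\lambda$-primary parts of the Alexander module.

Let $D$ be the positive untwisted Whitehead double of the right-handed trefoil $T$. It is topologically slice, as $\Delta_D=1$ \cite[Theorem 11.7B]{FQ}. So $R_i(J,D)$ is topologically concordant to the slice knot $R_i(J,U)$, for any $J$. The knots for Theorem~\ref{B} are
\[
K_i=K_{\lambda,i}=R_i(-D,D).
\]

\subsection{Reduction to a statement about Alexander modules}

\begin{theorem}\label{thm:sub}
Let $K$ be a connected sum of knots $K_i$, with repetitions allowed. If $K\#K'$ is slice, then $\cA(K)$ is isomorphic to a subquotient of $\cA(K')$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{thm:sub} implies Theorem~\ref{B}]
Suppose that $\#_i\,c_iK_i$ is concordant to $L$, where $\Delta_L$ is coprime to $\lambda$. Put $K_+=\#_{c_i>0}\,c_iK_i$ and $K_-=\#_{c_i<0}\,|c_i|K_i$. Then $K_+\#(-K_-)\#(-L)$ and $K_-\#(-K_+)\#L$ are slice. Apply Theorem~\ref{thm:sub} to both and take $\lambda$-primary parts. Each of the modules
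\[
\bigoplus_{c_i>0}\bigl(\Q[t^{\pm1}]/\lambda^i\bigr)^{c_i}
\qquad\text{and}\qquad
\bigoplus_{c_i<0}\bigl(\Q[t^{\pm1}]/\lambda^i\bigr)^{|c_i|}
\]
is then a subquotient of the other. Being finite dimensional, they are isomorphic. By the uniqueness of elementary divisors, all $c_i$ vanish.
\end{proof}

To prove Theorem~\ref{thm:sub} we use the following observation. Let $\pr$ be the projection of $\cA(K\#K')=\cA(K)\oplus\cA(K')$ to $\cA(K)$.

\begin{lemma}\label{lem:alg}
If $P\subset\cA(K\#K')$ is isotropic and $\pr P=\cA(K)$, then $\cA(K)$ is isomorphic to a subquotient of $\cA(K')$.
\end{lemma}

\begin{proof}
If $(x,0)\in P$, then $x$ is orthogonal to $\pr P=\cA(K)$, so $x=0$. Hence $P$ embeds in $\cA(K')$ and maps onto $\cA(K)$.
\end{proof}

\section{Finite covers and Donaldson's theorem}\label{sec:covers}

Donaldson's theorem states that a definite intersection form of a closed oriented smooth $4$-manifold is diagonalizable over $\Z$, whatever the fundamental group~\cite{Don}. In particular, such a form has no $E_8$ summand.

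\subsection{A filling of the Whitehead double}

Let $U\cup z$ be the untwisted Bing double of $T$. Its components are unknotted, and $+1$ surgery on $z$ turns $U$ into $D$. Let $X$ be obtained from $S^1\times B^3$, the exterior of the standard disk bounded by $U$, by attaching a $2$-handle along $z$ with framing $+1$. Then $X$ is a positive filling of $D$, and $\pi_1(X)=\Z$ is generated by the meridian.

A Bing double is a boundary link~\cite{Cim}. So $z$ has a Seifert surface $\Sigma$ in $E(U)$ all of whose loops have linking number zero with $U$. Capping off $\Sigma$ with the core of the handle shows that $X$ is an $n$-positon for every $n$.

\begin{lemma}\label{lem:X}
A connected finite cover of $X$ of degree at least two has no orientation preserving embedding in a closed positive definite $4$-manifold.
\end{lemma}

\begin{proof}
Draw the Bing double with $U$ short and $z$ long. Then $z$ is the boundary of a band that follows $T$, and each end of the band hooks through $U$. A disk $\delta$ bounded by $U$ meets $z$ in two points of opposite sign, which divide $z$ into the two sides of the band. Cut $S^3$ open along $\delta$. In the resulting ball, each of these two arcs, taken by itself, is a knotted arc of type $T$. One has both ends on the front of $\delta$, and the other has both ends on the back.

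In a cyclic cover of degree at least two, a lift of $z$ consists of the first arc in one copy of this ball and the second arc in an adjacent copy. So the lift lies in a ball, where it is the knot $T\#T$ (compare~\cite{CLR}). The lifted framing is $+1$, because $\Sigma$ lifts. Therefore the cover of $X$ contains the trace of $+1$ surgery on $T\#T$.

The homology sphere $S^3_{+1}(T)$ bounds the positive definite $E_8$ plumbing. A crossing change turns $T$ into $T\#T$, and it is realized by $+1$ surgery on an unknot having linking number zero with $T$. So $S^3_{+1}(T\#T)$ bounds a $4$-manifold with form $E_8\oplus\langle1\rangle$. If the trace lay in a closed positive definite manifold, we could replace it by this manifold and contradict Donaldson's theorem.
\end{proof}

\subsection{Covers with first Betti number one}

\begin{lemma}\label{lem:group}
Let $\pi$ be a finitely generated group with abelianization $\Z=\langle t\rangle$, and let $G=[\pi,\pi]$. Suppose that the class of $\eta\in G$ in $H_1(G;\Q)$ is nonzero and is annihilated by a power of $\lambda$. Then $\pi$ has a subgroup $H$ of finite index with $b_1(H)=1$ and $\eta\notin H$.
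\end{lemma}

\begin{proof}
The $\Z[t^{\pm1}]$-module $H_1(G)$ is finitely generated, and $t-1$ acts surjectively on it. So, over any field, the first homology of $G$ is finite dimensional and $1$ is not an eigenvalue of $t$. Let $d=\dim H_1(G;\Q)$.

\emph{Step 1: a character.} Choose a linear map $f\colon H_1(G;\Q)\to\Q$ that is nonzero on $\eta$ and vanishes on all primary summands except that of $\lambda$. Then $f(\lambda^dx)=0$ for all $x$. Thus $(f(t^jx))_{j\in\Z}$ satisfies a linear recurrence with extreme coefficients $(m+1)^d$ and $\pm m^d$. Since $H_1(G)$ is finitely generated as a module, we may scale $f$ so that $f(H_1(G))\subset\Z[\frac1{m(m+1)}]$ and $f(\eta)\in\Z$.

Take a prime $q>\max\{d+1,|f(\eta)|\}$ and a prime factor $p$ of $(m+1)^q-m^q$. Then $p\nmid m(m+1)$, and the root $m/(m+1)$ of $\lambda$ has order $q$ in $\F_p^\times$. In particular $p>q$. Reducing $f$ modulo $p$ gives $\chi\colon G\to\F_p$ with $\chi(\eta)\ne0$. Over $\F_p$, the polynomial $\lambda^d$ divides $(t^q-1)^p=t^{pq}-1$. So $\chi$ is invariant under conjugation by an element $s\in\pi$ mapping to $t^{pq}$. Let $N=\ker\chi$.

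\emph{Step 2: $H_1(N;\C)$ is finite dimensional.} The subgroup $N\rtimes\langle s\rangle$ has finite index in $\pi$, so $H_1(N)$ is finitely generated over $\Z[s^{\pm1}]$. The $G$-module $\F_p[G/N]\cong\F_p[x]/(x-1)^p$ has a finite filtration with trivial quotients $\F_p$. Hence $H_1(N;\F_p)=H_1(G;\F_p[G/N])$ is finite. A presentation matrix of $H_1(N)$ therefore has rank equal to the number of generators over $\F_p(s)$, and so also over $\Q(s)$. Thus $H_1(N)$ is a torsion module, which proves the claim.

\emph{Step 3: the subgroup.} The elements $\eta$ and $s$ act on $H_1(N;\C)$ by conjugation. These actions commute and $\eta^p$ acts trivially, since $[\eta,s]$ and $\eta^p$ lie in $N$. Choose $k$ so large that every eigenvalue $\xi$ of $s$ that is a root of unity of $p$-power order satisfies $\xi^{p^k}=1$. Put
\[
g=\eta s^{p^k},\qquad H=N\rtimes\langle g\rangle .
\]
Then $H$ has finite index in $\pi$ and $H\cap G=N$, so $\eta\notin H$. To prove $b_1(H)=1$, we must show that $g$ fixes no nonzero vector of $H_1(N;\C)$.

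Otherwise the fixed space of $g$ contains a common eigenvector of $\eta$ and $s$. Its eigenvalues $\zeta$ and $\xi$ satisfy $\zeta^p=1$ and $\zeta\xi^{p^k}=1$. So $\xi$ has $p$-power order, whence $\xi^{p^k}=1$ and $\zeta=1$. By transfer, the subspace fixed by $\eta$ is $H_1(G;\C)$, where $s$ acts as $t^{pq}$. Hence $t$ has an eigenvalue $\omega\ne1$ on $H_1(G;\C)$ whose order divides $p^{k+1}q$. Such an $\omega$ has degree at least $q-1>d$ over $\Q$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $Z$ be a closed connected positive definite $4$-manifold with $H_1(Z)=\Z$, containing $X$ with its given orientation. Suppose that the meridian $\eta$ of $X$ is null-homologous in $Z$, and that its class in $\cA(Z)$ is annihilated by a power of $\lambda$ or of $\lambda^*$. Then this class is zero.
\end{proposition}

\begin{proof}
Suppose not. Replacing $t$ by $t^{-1}$ if necessary, apply Lemma~\ref{lem:group} to $\pi_1(Z)$, and let $\widetilde Z$ be the cover corresponding to $H$. For a closed connected $4$-manifold, the Euler characteristic minus the signature equals
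\[
2(1-b_1+b_2^-).
\]
This number is zero for $Z$ and is multiplicative under finite covers. As $b_1(\widetilde Z)=1$, we get $b_2^-(\widetilde Z)=0$. Since $\eta\notin H$, a component of the preimage of $X$ in $\widetilde Z$ covers $X$ with degree at least two. This contradicts Lemma~\ref{lem:X}.
\end{proof}

\subsection{Application to the knots}

\begin{proposition}\label{prop:smooth}
Let $K$ be a connected sum of knots $R_i(J,D)$, where $i$ and $J$ may vary, and let $V$ be a filling of $K\#K'$.
\begin{enumerate}
\item If $V$ is negative and $K'$ has a positive filling, then $\fb\subset\pr P(V)$.
\item If $V$ is positive, $K'$ has a negative filling and each $J$ is $-D$, then $\fa\subset\pr P(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each summand of $K$, take the filling of Lemma~\ref{lem:R}(2) with $W=X$. Let $Y$ be the sum of these and of a positive filling of $K'$. Then $Y$ is positive and $P(Y)\subset\fa\oplus\cA(K')$. In $Z=Y\cup-V$, each curve $\beta_j$ of each summand is the meridian of a copy of $X$. By Proposition~\ref{prop:closed} it vanishes in $\cA(Z)$, so $\beta_j\in P(V)+P(Y)$ by (F3). Projecting gives $\beta_j\in\pr P(V)+\fa$. Taking $\lambda$-primary components gives $\beta_j\in\pr P(V)$.

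(2) Build a negative filling $Y$ in the same way from Lemma~\ref{lem:R}(3) with $W=-X$. In $Z=V\cup-Y$ each $\alpha_j$ is the meridian of a copy of $X$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Lemma~\ref{lem:R}, applied with $X$ and with $-X$, shows that $K$ has a positive and a negative filling. Since $K'$ is concordant to $-K$, it has both as well. Let $V$ be a slice disk exterior for $K\#K'$. Both parts of Proposition~\ref{prop:smooth} apply to $V$, so $\pr P(V)=\cA(K)$. Now use Lemma~\ref{lem:alg}.
\end{proof}

This proves Theorems~\ref{A} and~\ref{B}. Since $X$ is an $n$-positon for all $n$, Lemma~\ref{lem:R} and (F2) also show that each $K_i$ lies in $\bigcap_n\cT_n$, as claimed in the introduction.

\section{$L^2$-signatures and the bipolar filtration}\label{sec:L2}

Fix $n\ge1$. To prove Theorem~\ref{D} we put a different knot in the $a$-bands, and replace Proposition~\ref{prop:smooth}(2) by a signature argument.

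\subsection{Background}

Let $W$ be a filling of $K$ and let $\pi=\pi_1(W)$. The rational derived series is given by $\pi_0^r=\pi$ and $\pi^r_{k+1}=\ker\{\pi^r_k\to H_1(\pi^r_k;\Q)\}$. We have $\pi^{(k)}\subset\pi^r_k$.

Let $\Gamma=\pi/\pi^r_k$ with $k\ge1$. This group is poly-torsion-free-abelian, so $\Q\Gamma$ has a skew field of fractions $\cK$. Both $W$ and $M(K)$ have vanishing $H_0$ and $H_1$ over $\cK$ \cite[Section~2]{COT}. By duality and an Euler characteristic count,
\[
H_*(M(K);\cK)=0,\qquad\dim_\cK H_2(W;\cK)=b_2(W).
\]
For $1$-cycles $x$ and $x'$ in $M(K)$ over $\Q\Gamma$, choose a $2$-chain $c$ in $M(K)$ over $\cK$ with $\partial c=x$. The Blanchfield form is $\Bl_\Gamma(x,x')=c\cdot x'\in\cK/\Q\Gamma$. For $k=1$ it is the classical form.

We use three properties of the Cheeger--Gromov invariant $\rho$. Here $\phi$ denotes the map $\pi_1(M(K))\to\Gamma$.

\begin{enumerate}[label=(R\arabic*)]
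\item We have $\rho(M(K),\phi)=\sign^{(2)}_\Gamma W-\sign W$. The $L^2$-signature is a function of the intersection form on $H_2(W;\cK)$. It is additive, equals $\pm1$ on $\langle\pm1\rangle$, and is bounded in absolute value by the dimension \cite[Section~5]{COT}.

\item For each closed $3$-manifold $M$ there is a constant $C$ with $|\rho(M,\psi)|\le C$ for all homomorphisms $\psi$ from $\pi_1(M)$ to any group~\cite{ChG}.

\item Suppose that $K$ is obtained from $K^\circ$ by satellite operations with companion $J$ along the components of a trivial link, and that $\phi$ has abelian image on each copy of $\pi_1(E(J))$. Then
\[
\rho(M(K),\phi)=\rho(M(K^\circ),\phi^\circ)+e\,\rho_0(J)
\]
for an induced homomorphism $\phi^\circ$. Here $e$ is the number of copies on which $\phi$ is nontrivial, and $\rho_0(J)$ is the average of the Levine--Tristram signature function \cite[Lemma 2.3]{CHL}.
\end{enumerate}

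The next lemma is a version of \cite[Theorem 4.4]{COT}.

\begin{lemma}\label{lem:iso}
Suppose that $H_2(W)$ has a basis of disjoint connected surfaces $S_j$ of self-intersection $\pm1$ whose fundamental groups map trivially to $\Gamma$. Then $\Bl_\Gamma$ vanishes on the kernel of $H_1(M(K);\Q\Gamma)\to H_1(W;\Q\Gamma)$.
\end{lemma}

\begin{proof}
The $S_j$ lift to the $\Gamma$-cover, where their intersection matrix is diagonal with entries $\pm1$. By the dimension count they form a basis of $H_2(W;\cK)$. Let $x=\partial y$ and $x'=\partial y'$, where $y$ and $y'$ are chains in $W$ over $\Q\Gamma$. Adding multiples of the $S_j$ to $y$, we arrange that $y\cdot S_j=0$ for all $j$. With $c$ as above, the cycle $y-c$ is orthogonal to every $S_j$, so it is zero in $H_2(W;\cK)$. Intersecting it with $y'$ gives $c\cdot x'=\pm\,y\cdot y'\in\Q\Gamma$.
\end{proof}

\subsection{Construction of the knots}

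The left-handed trefoil arises from the unknot by $-1$ surgery on an unknotted curve of linking number zero. Attaching the corresponding handle to $S^1\times B^3$ gives a $0$-negaton with equivariant form $\langle-(t-1+t^{-1})\rangle$. With the sign convention of (R1), this trefoil therefore has $\rho_0=\frac13+1=\frac43$. Let $J_0$ be the sum of $\ell$ left-handed trefoils. It has a $0$-negaton, and $\rho_0(J_0)=4\ell/3$.

Let $Q$ be the stevedore knot, which is slice. Let $\gamma\subset E(Q)$ be an unknotted curve of linking number zero that generates the cyclic module $\cA(Q)$. By nonsingularity, $\Bl(\gamma,\gamma)\ne0$. Define
\[
J_{k+1}=Q(\gamma,J_k),\qquad K_{i,n}=R_i(J_{n-1},D).
\]
Let $K^\circ_{i,n}$ be the knot obtained when $\ell=0$, and let $C_i$ be the constant of (R2) for $M(K^\circ_{i,n})$. In the definition of $K_{i,n}$ we choose $\ell$, depending on $i$, so that
\begin{equation}\label{eq:large}
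\rho_0(J_0)>C_i.
\end{equation}

By (F2), $J_k$ has a $k$-negaton. Hence Lemma~\ref{lem:R}(3) gives an $n$-negaton for $K_{i,n}$ with kernel $\fb$. Lemma~\ref{lem:R}(2) with $W=X$ gives an $n$-positon. So $K_{i,n}$ is $n$-bipolar. It is topologically slice, with Alexander polynomial $(\lambda\lambda^*)^i$.

\subsection{The obstruction}

\begin{proposition}\label{prop:L2}
Let $V$ be an $(n+1)$-negaton for $K_{i,n}\#K''$, and let $Y$ be an $n$-negaton for $K''$. Then each curve $\alpha_j$ of $K_{i,n}$ lies in $P(V)+P(Y)$.
\end{proposition}

\begin{proof}
Both $\partial V$ and $\partial Y$ contain $E(K'')$. Gluing along it gives a filling
\[
W=V\cup_{E(K'')}-Y
\]
of $K_{i,n}$. By Mayer--Vietoris, $H_2(W)=H_2(V)\oplus H_2(Y)$, and an element of $\cA(K_{i,n})$ that vanishes in $\cA(W)$ lies in $P(V)+P(Y)$. Let $\pi=\pi_1(W)$. The surfaces from $V$ have self-intersection $-1$, and their fundamental groups map into $\pi^{(n+1)}$. Those from $-Y$ have self-intersection $+1$, and their fundamental groups map into $\pi^{(n)}$.

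Suppose that $\alpha_j\ne0$ in $\cA(W)$ for some $j$. Each $a$-band contributes submanifolds
\[
E(J_0)\subset E(J_1)\subset\dots\subset E(J_{n-1})\subset M(K_{i,n}).
\]
Let $\mu_k$ be the meridian of $J_k$, so that $\mu_{n-1}$ is the meridian of the band. The curve $\mu_k$ normally generates $\pi_1(E(J_k))$. For $k\le n-2$ it is parallel to $\gamma$, and so is null-homologous in $E(J_{k+1})$. By descending induction, $\pi_1(E(J_k))$ maps into $\pi^r_{n-k}$, for every band.

\emph{Claim: for the $j$th band, $\mu_k\notin\pi^r_{n-k+1}$ for all $0\le k\le n-1$.}

For $k=n-1$ this is our assumption on $\alpha_j$. Assume the claim for $k+1$, and let $\Gamma=\pi/\pi^r_{n-k}$. The image of $\pi_1(E(J_{k+1}))$ in $\Gamma$ lies in the torsion-free abelian group $\pi^r_{n-k-1}/\pi^r_{n-k}$. It is therefore infinite cyclic, generated by the image $h$ of $\mu_{k+1}$.

In $E(J_{k+1})$, the curve $\mu_k$ bounds a $2$-chain over $\Q(t)$. The intersection of this chain with a push-off of $\mu_k$ is a rational function $u(t)$ representing $\Bl(\gamma,\gamma)$, so $u\notin\Q[t^{\pm1}]$. Substituting $h$ for $t$ shows that $u(h)$ represents $\Bl_\Gamma(\mu_k,\mu_k)$. Since $\Q[h^{\pm1}]$ is a direct summand of $\Q\Gamma$ as a $\Q[h^{\pm1}]$-module, $u(h)\notin\Q\Gamma$. By Lemma~\ref{lem:iso}, $\mu_k$ is nonzero in $H_1(W;\Q\Gamma)=H_1(\pi^r_{n-k};\Q)$. This proves the claim.

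Now let $\Gamma=\pi/\pi^r_{n+1}$. Each of the $i$ copies of $\pi_1(E(J_0))$ has abelian image in $\Gamma$, and by the claim at least one image is nontrivial. These copies of $E(J_0)$ lie in disjoint balls in $S^3$, so (R3) applies with $K^\circ=K^\circ_{i,n}$. By \eqref{eq:large},
\[
\rho(M(K_{i,n}),\phi)\ge\rho_0(J_0)-C_i>0.
\]
On the other hand, the surfaces from $V$ lift to the $\Gamma$-cover. They span an orthogonal summand $\langle-1\rangle^{b_2(V)}$ of $H_2(W;\cK)$, whose complement has dimension $b_2(Y)$. Hence
\[
\sign^{(2)}_\Gamma W\le b_2(Y)-b_2(V)=\sign W,
\]
and (R1) gives $\rho(M(K_{i,n}),\phi)\le0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
We first prove an analogue of Theorem~\ref{thm:sub}. Let $K$ be a connected sum of knots $K_{i,n}$ and let $K'$ be $n$-bipolar. Suppose that $K\#K'$ has an $(n+1)$-negaton $V$. We show that $\cA(K)$ is a subquotient of $\cA(K')$.

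By Proposition~\ref{prop:smooth}(1), $\fb\subset\pr P(V)$. Next, single out one summand of $K$, and let $K''$ be the sum of the other summands and $K'$. Let $Y$ be the sum of the $n$-negatons with kernel $\fb$ for those summands and an $n$-negaton for $K'$. By Proposition~\ref{prop:L2}, each $\alpha_j$ of the chosen summand lies in $P(V)+\fb+\cA(K')$. Projecting and taking $\lambda^*$-primary components gives $\alpha_j\in\pr P(V)$. Thus $\pr P(V)=\cA(K)$. Since $P(V)$ is isotropic by Lemma~\ref{lem:iso} with $\Gamma=\Z$, Lemma~\ref{lem:alg} gives the assertion.

Finally, suppose that $\#_i\,c_iK_{i,n}$ equals $L$ in $\gr_n(\cT)$, where $L$ is $n$-bipolar and $\Delta_L$ is coprime to $\lambda$. Let $K_+$ and $K_-$ be the sums of $|c_i|K_{i,n}$ over $c_i>0$ and over $c_i<0$. Both $K_+\#(-K_-)\#(-L)$ and $K_-\#(-K_+)\#L$ are $(n+1)$-bipolar. By the assertion, the $\lambda$-primary parts of $\cA(K_+)$ and $\cA(K_-)$ are subquotients of each other, and hence isomorphic. Comparing elementary divisors shows that all $c_i$ vanish.
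\end{proof}

\end{document}
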